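\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Jbr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\uap}{u_{\mathrm{ap}}}
\newcommand{\vap}{v_{\mathrm{ap}}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\cone}{\mathbf{1}_{\{|x|<t\}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of long range scattering]
{A short proof of long range scattering for the complex-valued
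quadratic Klein-Gordon equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masaki, Segata and Uriya constructed complex-valued solutions of
$(\square+1)u=\lambda|u|u$ in two space dimensions with prescribed,
logarithmically modified asymptotics. We give a short and self-contained
proof of their result. The phase correction is written as an average over
the unit disc, and the non-resonant part of the nonlinearity is removed by a
single integral, so no Fourier series has to be estimated. The argument needs
no hypothesis on the ratio of the two final amplitudes, and it gives
uniqueness in a larger class than the original proof.
\end{abstract}

\maketitle

\section{Introduction}

We consider complex-valued solutions of
\begin{equation}\label{E:KG}
(\square+1)u=N(u):=\lambda|u|u,\qquad (t,x)\in\R^{1+2},
\end{equation}
with $\square=\partial_t^2-\Delta$ and $\lambda\in\R$. The final value
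problem asks for a solution that approaches a prescribed profile $\uap$ in
$L^2$ as $t\to\infty$.

Free waves decay like $t^{-1}$ in two dimensions. The potential $\lambda|u|$
is therefore of long range, and the profile needs a logarithmic phase
correction. For real solutions, the problem was solved by Lindblad and Soffer
\cite{LS} for the cubic equation in one dimension, and by Masaki and Segata
\cite{MS} for \eqref{E:KG}. For complex solutions of the one dimensional
Cauchy problem, see Sunagawa \cite{Su} and Segata \cite{Se}.

The complex case of \eqref{E:KG} is due to Masaki, Segata and Uriya
\cite[Theorem 1.5]{MSU}. They expand $N(\uap)$ in a Fourier series whose
coefficients $L_n(\zeta)$ depend on the ratio $\zeta$ of the two final
amplitudes, and they correct the profile by an infinite series. This requires
decay estimates for $L_n$, $L_n'$ and $L_n''$ that are uniform near the
singular value $\zeta=1$. It also requires a study of elliptic integrals at
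that value, and hypotheses on the size and regularity of $\zeta$.

We replace this analysis by two elementary identities. The divergence theorem
turns the resonant coefficient into an average over a disc, whose regularity
follows from the local integrability of $|\omega|^{-1}$ in the plane
(Lemma~\ref{L:res}). All other harmonics are removed at once by integrating
the nonlinearity against $s\sin s$ (Lemma~\ref{L:nonres}). The chain rule
then bounds the error. We also give a direct proof of the existence step,
which \cite{MSU} quotes from \cite{MS}.

The general scheme is not new. As in \cite{LS,MS,MSU}, we add a correction to
the profile, compute in hyperbolic coordinates, and solve for the remainder
from $t=\infty$. Such corrections go back to H\"ormander \cite{H}.

\subsection{Main result}

Let $\Jbr{z}=(1+|z|^2)^{1/2}$, and let $H^{2,2}$ be the space with norm
$\sum_{|\alpha|\le2}\norm{\Jbr{z}^2\partial^\alpha f}_{L^2(\R^2)}$. A
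\emph{solution} on $[T,\infty)$ is a function $u\in C([T,\infty);L^2)$ that
satisfies \eqref{E:KG} in the sense of distributions. For $|x|<t$ we put
\[
\theta=\sqrt{t^2-|x|^2},\qquad \mu=x/\theta .
\]
Let $\D\subset\C$ be the unit disc, with area measure $d\omega$, and set
\[
\Phi(a,b)=\frac{3}{2\pi}\int_{\D}|a\omega+b|\,d\omega,\qquad a,b\in\C .
\]
Given final data $A_1,B_1\colon\R^2\to\C$, the profile is
\begin{equation}\label{E:uap}
\uap(t,x)=t^{-1}\cone\big[A_1(\mu)e^{i\theta+iS_A(\mu)\log t}
+B_1(\mu)e^{-i\theta+iS_B(\mu)\log t}\big],
\end{equation}
where
\begin{equation}\label{E:S}
S_A=-\tfrac{\lambda}{2}\Jbr{z}^{-1}\Phi(A_1,B_1),\qquad
S_B=\tfrac{\lambda}{2}\Jbr{z}^{-1}\Phi(B_1,A_1).
\end{equation}
These are the phases of \cite{MSU}, where they are expressed by elliptic
integrals. Appendix~\ref{S:app} checks that the two expressions agree.

\begin{theorem}\label{T:main}
Let $A_1,B_1\in H^{2,2}$ satisfy
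\[
|\lambda|\big(\norm{A_1}_{L^\infty}+\norm{B_1}_{L^\infty}\big)\le\tfrac1{10}.
\]
Then there are $T\ge3$ and a solution $u\in C([T,\infty);H^{1/2})$ of
\eqref{E:KG} such that, for every $\delta_0\in(0,1)$,
\begin{equation}\label{E:rate}
\norm{u(t)-\uap(t)}_{L^2}\lesssim t^{-\delta_0},\qquad t\ge T.
\end{equation}
It is the only solution on $[T,\infty)$ that satisfies \eqref{E:rate} for
some $\delta_0>1/2$. Moreover,
\begin{equation}\label{E:Im}
\liminf_{t\to\infty}\norm{\Im u(t)}_{L^2}^2\ge
\frac12\int_{\R^2}\Jbr{z}^{-4}\big(|A_1|-|B_1|\big)^2\,dz .
\end{equation}
In particular, $u$ is not real-valued if $|A_1|\ne|B_1|$ on a set of positive
measure.
\end{theorem}

\begin{remark}
In \cite{MSU} it is assumed in addition that $\zeta=|B_1|/|A_1|$ takes values
in an interval $[\rho_0^{-1},\rho_0]$, with $\nabla\zeta\in L^4+L^\infty$ and
$\nabla^2\zeta\in L^2+L^\infty$. The smallness threshold there depends on
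$\rho_0$ and $\delta_0$.
\end{remark}

\begin{remark}
The statement in \cite{MSU} uses the word ``unique'' for all
$\delta_0\in(0,1)$. Its proof \cite[Proposition 3.1]{MSU} gives uniqueness
among solutions whose distance from the corrected profile in
$L^\infty((t,\infty);H^{1/2})\cap L^4((t,\infty);L^4)$ is $O(t^{-\delta})$
with $\delta>1/2$. Theorem~\ref{T:main} contains this, since it requires such
a rate only in $L^2$. Neither proof excludes a second solution for which
\eqref{E:rate} holds only with exponents $\delta_0\le1/2$, and we make no
claim about that question.
\end{remark}

\begin{remark}
We have corrected a sign. In the arXiv version of \cite{MSU}, the phases
\eqref{E:S} are paired with $\theta=-\sqrt{t^2-|x|^2}$. With that convention
$S_A$ and $S_B$ must change sign, and the result is Theorem~\ref{T:main} with
$A_1$ and $B_1$ interchanged. The sign can be read from
\cite[Lemma 5.2]{MSU}, or from the spatially constant solutions
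$ae^{it\sqrt{1-\lambda|a|}}$.
\end{remark}

Section~\ref{S:profile} contains the two identities. Section~\ref{S:FVP}
reduces the theorem to the construction of an approximate solution, which is
carried out in Section~\ref{S:approx}.

\section{The nonlinearity on complex final states}\label{S:profile}

At a fixed value of $\mu$, the profile has the form
$t^{-1}(ae^{i\theta}+be^{-i\theta})$ with slowly varying $a$ and $b$. We
therefore study the periodic function $N(ae^{is}+be^{-is})$.

So that only smooth functions need be differentiated, we use the standard
regularization of the modulus (compare \cite[Section 2]{SW}). For
$0\le\eps\le1$, write $r=(|u|^2+\eps^2)^{1/2}$ and
\[
N_\eps(u)=\lambda ru,\qquad \phi_\eps(u)=r+\frac{|u|^2}{2r},\qquad
\Phi_\eps(a,b)=\frac1\pi\int_\D\phi_\eps(a\omega+b)\,d\omega .
\]
Then $\lambda\phi_\eps$ is the Wirtinger derivative
$\partial N_\eps/\partial u$. We have $\phi_0(u)=\frac32|u|$, $N_0=N$ and
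$\Phi_0=\Phi$. As functions of $(u,\eps)\in\R^3\setminus\{0\}$, $N_\eps$ and
$\phi_\eps$ are smooth and homogeneous of degrees two and one. Hence,
uniformly in $\eps>0$,
\begin{equation}\label{E:hom}
|\nabla^jN_\eps(u)|\lesssim r^{2-j},\qquad
|\nabla^j\phi_\eps(u)|\lesssim r^{1-j}\qquad(j=0,1,2).
\end{equation}
Since $\phi_\eps$ is real and radial, $\Phi_\eps(a,b)$ is real and depends
only on $|a|$ and $|b|$.

\subsection{The resonant part}

\begin{lemma}\label{L:res}
For $a,b\in\C$ and $0\le\eps\le1$,
\begin{equation}\label{E:res}
\frac1{2\pi}\int_0^{2\pi}N_\eps(ae^{is}+be^{-is})e^{-is}\,ds
=\lambda\Phi_\eps(a,b)\,a .
\end{equation}
For $\eps>0$ the function $\Phi_\eps$ is smooth and, uniformly in $\eps$,
\begin{equation}\label{E:Phi}
|\Phi_\eps|\lesssim1+|a|+|b|,\qquad|\nabla\Phi_\eps|\lesssim1,\qquad
|a|\,|\nabla^2\Phi_\eps|\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
By gauge invariance, the integrand in \eqref{E:res} is
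$N_\eps(ae^{2is}+b)e^{-2is}$. By the divergence theorem, its mean value is
\[
\frac1{2\pi}\int_{\partial\D}N_\eps(a\omega+b)\,\overline\omega\,|d\omega|
=\frac1\pi\int_\D\frac{\partial}{\partial\omega}
\big[N_\eps(a\omega+b)\big]\,d\omega=\lambda\Phi_\eps(a,b)\,a .
\]
The first two bounds in \eqref{E:Phi} follow at once from \eqref{E:hom}. For
the third, let $a\ne0$. Then
\[
|a|\,|\nabla^2\Phi_\eps(a,b)|\lesssim\int_\D\frac{d\omega}{|\omega+b/a|}
\le\int_\D\frac{d\omega}{|\omega|}=2\pi .\qedhere
\]
\end{proof}

\subsection{The non-resonant part}

For the other harmonics we use the classical periodic Green function of the
harmonic oscillator.

\begin{lemma}\label{L:nonres}
Let $\eps>0$, $g(\vt)=N_\eps(ae^{i\vt}+be^{-i\vt})$ and
\[
V(\vt)=-\frac1{2\pi}\int_0^{2\pi}(s\sin s)\,g(\vt+s)\,ds .
\]
Then
\[
V''+V=g-\lambda\Phi_\eps(a,b)\,ae^{i\vt}-\lambda\Phi_\eps(b,a)\,be^{-i\vt}.
\]
\end{lemma}

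\begin{proof}
The function $k(s)=s\sin s$ satisfies $k''+k=2\cos s$, with
$k(0)=k(2\pi)=k'(0)=0$ and $k'(2\pi)=2\pi$. Two integrations by parts give
\[
V''+V=g-\frac1\pi\int_0^{2\pi}g(\vt+s)\cos s\,ds
=g-g_+e^{i\vt}-g_-e^{-i\vt},
\]
where $g_\pm=\frac1{2\pi}\int_0^{2\pi}g(s)e^{\mp is}\,ds$. Formula
\eqref{E:res} gives $g_+$, and it gives $g_-$ after the substitution
$s\mapsto-s$.
\end{proof}

\section{Reduction to an approximate solution}\label{S:FVP}

The following is a variant of \cite[Proposition 3.1]{MS}.

\begin{proposition}\label{P:FVP}
Let $1/2<\delta<1$, $T_0\ge3$ and $\tu\in C([T_0,\infty);H^{1/2})$. Put
$F=(\square+1)\tu-N(\tu)$, and assume that for almost all $t\ge T_0$,
\begin{equation}\label{E:hyp}
|\lambda|\,\norm{\tu(t)}_{L^\infty}\le\frac1{8t},\qquad
\norm{F(t)}_{L^2}\lesssim t^{-2}(\log t)^2 .
\end{equation}
Then, for large $T$, there is a solution $u\in C([T,\infty);H^{1/2})$ with
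$\norm{u(t)-\tu(t)}_{H^1}\le t^{-\delta}$. On any interval
$[T_1,\infty)\subset[T_0,\infty)$ there is at most one solution with
$\norm{u(t)-\tu(t)}_{L^2}\lesssim t^{-\delta}$.
\end{proposition}

Let $\Lambda=(1-\Delta)^{1/2}$ and $\norm{f}_{H^s}=\norm{\Lambda^sf}_{L^2}$.
Note that $L^1+L^2\subset H^{-2}$. For $g\in L^1((T,\infty);H^{-2})$, the
function
\[
\G[g](t)=\int_t^\infty\Lambda^{-1}\sin((s-t)\Lambda)\,g(s)\,ds
\]
belongs to $C([T,\infty);H^{-1})$ and solves $(\square+1)\G[g]=g$. Clearly
\begin{equation}\label{E:energy}
\norm{\G[g](t)}_{H^1}\le\norm{g}_{L^1((t,\infty);L^2)} .
\end{equation}
We need one more linear estimate. It is of Strichartz type \cite{St}, and we
derive it from the explicit fundamental solution by the usual $TT^*$
argument.

\begin{lemma}\label{L:St}
For $1<p<2$ and $g\in L^1((t,\infty);L^1)$,
\[
\norm{\G[g](t)}_{L^2}\lesssim_p\norm{g}_{L^p((t,\infty);L^1)} .
\]
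\end{lemma}

\begin{proof}
Let $\gamma=2-2/p\in(0,1)$. For $s>0$, the operator
$\Lambda^{-1}\sin(s\Lambda)$ is convolution with
$\mathbf 1_{\{|x|<s\}}(2\pi\rho)^{-1}\cos\rho$, where
$\rho=\sqrt{s^2-|x|^2}$. This is Kirchhoff's formula for the wave equation in
$\R^{1+3}$, applied to data $e^{ix_3}f(x)$. Integrating over
$0<\tau<s<\tau'$, we see that
$\Lambda^{-2}(\cos\tau\Lambda-\cos\tau'\Lambda)$ has the kernel
\[
\frac1{2\pi}\int_I\frac{\cos\rho}{\sqrt{\rho^2+|x|^2}}\,d\rho,\qquad
I=\big\{\rho>0:\ \tau<\sqrt{\rho^2+|x|^2}<\tau'\big\}.
\]
On the interval $I$, the decreasing function $(\rho^2+|x|^2)^{-1/2}$ is at
most $\tau^{-\gamma}\rho^{\gamma-1}$. So the part $\rho<1$ of the integral is
bounded by $\tau^{-\gamma}/\gamma$. By the second mean value theorem, the
part $\rho>1$ is bounded by $2\tau^{-\gamma}$. As $\tau'\to\infty$, we have
$\cos\tau'\Lambda\to0$ weakly on $L^2$ by the Riemann--Lebesgue lemma. Thus
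\[
\big|(\Lambda^{-2}\cos(\tau\Lambda)f,h)_{L^2}\big|
\lesssim|\tau|^{-\gamma}\norm{f}_{L^1}\norm{h}_{L^1},
\qquad f,h\in L^1\cap L^2 .
\]
After mollifying in $x$, we may assume that $g\in L^1((t,\infty);L^2)$. Let
$\G_c$ be defined like $\G$, with cosine in place of sine. Then
\begin{align*}
\norm{\G[g](t)}_{L^2}^2+\norm{\G_c[g](t)}_{L^2}^2
&=\int_t^\infty\!\!\int_t^\infty
\big(\Lambda^{-2}\cos((s-s')\Lambda)g(s),g(s')\big)_{L^2}\,ds\,ds'\\
&\lesssim\int_t^\infty\!\!\int_t^\infty
\frac{\norm{g(s)}_{L^1}\norm{g(s')}_{L^1}}{|s-s'|^{\gamma}}\,ds\,ds' .
\end{align*}
Since $2/p+\gamma=2$, the Hardy--Littlewood--Sobolev inequality bounds this
by $C\norm{g}_{L^p((t,\infty);L^1)}^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:FVP}]
Fix $p\in(1/\delta,2)$ and put $\kappa=\delta-1/p>0$. By \eqref{E:energy} and
Lemma~\ref{L:St}, the following implications hold, each bound being
understood for all $t\ge T$:
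\begin{align}
\norm{g(t)}_{L^2}\le t^{-1-\delta}\quad&\Longrightarrow\quad
\norm{\G[g](t)}_{H^1}\le2t^{-\delta},\label{E:G2}\\
\norm{g(t)}_{L^1}\le t^{-2\delta}\quad&\Longrightarrow\quad
\norm{\G[g](t)}_{L^2}\le Ct^{-\delta-\kappa}.\label{E:G1}
\end{align}
Set $\norm{w}_T=\sup_{t\ge T}t^\delta\norm{w(t)}_{L^2}$ and
\[
\Psi(w)=\G\big[N(\tu+w)-N(\tu)-F\big].
\]
From $|N(a)-N(b)|\le|\lambda|(|a|+|b|)|a-b|$ and \eqref{E:hyp} we get
\[
|N(\tu+w_1)-N(\tu+w_2)|
\le\frac{|w_1-w_2|}{4t}+|\lambda|(|w_1|+|w_2|)|w_1-w_2| .
\]
Split the difference into two functions dominated by these two terms. Apply
\eqref{E:G2} to the first and \eqref{E:G1} to the second. This gives
\begin{equation}\label{E:Lip}
\norm{\Psi(w_1)-\Psi(w_2)}_T\le
\Big(\tfrac12+CT^{-\kappa}\big(\norm{w_1}_T+\norm{w_2}_T\big)\Big)
\norm{w_1-w_2}_T .
\end{equation}

\emph{Existence.} Following Kato \cite{K}, we give a ball of a strong norm
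the metric of a weaker one. The set
\[
Z=\big\{w\in C([T,\infty);L^2):\ \norm{w(t)}_{H^1}\le t^{-\delta}
\text{ for all }t\ge T\big\}
\]
is complete for $\norm{\cdot}_T$. Let $w\in Z$. Then
$N(\tu+w)-N(\tu)=R+N(w)$, where
\[
R=\lambda(|\tu+w|-|\tu|)\tu+\lambda(|\tu+w|-|w|)w,\qquad
|R|\le2|\lambda||\tu||w|\le\frac{|w|}{4t}.
\]
Also $\norm{N(w)}_{L^1}+\norm{\nabla N(w)}_{L^1}
\lesssim\norm{w}_{H^1}^2\le t^{-2\delta}$. We apply \eqref{E:G2} to $R$,
\eqref{E:G1} to $N(w)$ and $\nabla N(w)$, and \eqref{E:energy} to $F$. For
large $T$ we obtain
\[
\norm{\Psi(w)(t)}_{H^1}\le\tfrac12t^{-\delta}+Ct^{-\delta-\kappa}
+Ct^{-1}(\log t)^2\le t^{-\delta}.
\]
Being bounded in $H^1$ and continuous in $H^{-1}$, $\Psi(w)$ is continuous in
$H^{1/2}$. So $\Psi$ maps $Z$ into itself, and by \eqref{E:Lip} it is a
contraction for large $T$. Its fixed point $w$ gives the solution $u=\tu+w$.

\emph{Uniqueness.} Let $u_j=\tu+w_j$, $j=1,2$, be solutions with
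$\norm{w_j}_{T_1}<\infty$. The function $h=u_1-u_2-\G[N(u_1)-N(u_2)]$ solves
the free equation, so
$\widehat h=e^{it\Jbr{\xi}}f_++e^{-it\Jbr{\xi}}f_-$ with
$f_\pm\in L^2_{\mathrm{loc}}$. For each ball $B$, the Riemann--Lebesgue lemma
gives $\int_B|\widehat h(t)|^2\to\int_B(|f_+|^2+|f_-|^2)$. But $h(t)\to0$ in
$L^2$ by \eqref{E:Lip}. Hence $h=0$, that is,
\[
w_1-w_2=\G[N(u_1)-N(u_2)]=\Psi(w_1)-\Psi(w_2).
\]
By \eqref{E:Lip}, $u_1=u_2$ on $[T,\infty)$ for some large $T$. On $[T_1,T]$
we have $\norm{N(u_1)-N(u_2)}_{L^1}\le C\norm{u_1-u_2}_{L^2}$. Thus, if
$T_1\le t<t_0\le T$ and $u_1=u_2$ on $[t_0,\infty)$, Lemma~\ref{L:St} gives
\[
\sup_{[t,t_0]}\norm{u_1-u_2}_{L^2}
\le C(t_0-t)^{1/p}\sup_{[t,t_0]}\norm{u_1-u_2}_{L^2}.
\]
The equality $u_1=u_2$ therefore extends back to $T_1$ in steps of fixed
length.
\end{proof}

\section{Construction of the approximate solution}\label{S:approx}

\subsection{Choice of the correction}

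For $(\vt,\ell,z)\in\R\times[1,\infty)\times\R^2$, define
\begin{equation}\label{E:UV}
\begin{aligned}
U(\vt,\ell,z)&=A_1(z)e^{i\vt+i\ell S_A(z)}+B_1(z)e^{-i\vt+i\ell S_B(z)},\\
V(\vt,\ell,z)&=-\frac1{2\pi}\int_0^{2\pi}(s\sin s)\,
N\big(U(\vt+s,\ell,z)\big)\,ds .
\end{aligned}
\end{equation}
Then $\uap=t^{-1}\cone U(\theta,\log t,\mu)$. We set
\[
\vap=t^{-2}\cone V(\theta,\log t,\mu),\qquad\tu=\uap+\vap .
\]

\begin{proposition}\label{P:approx}
Let $A_1,B_1\in H^{2,2}$. Then $\tu\in C([3,\infty);H^{1/2})$ and, for
$t\ge3$,
\begin{gather}
\norm{\vap(t)}_{L^\infty}\lesssim t^{-2},\qquad
\norm{\vap(t)}_{L^2}\lesssim t^{-1},\label{E:vap}\\
\norm{((\square+1)\tu-N(\tu))(t)}_{L^2}\lesssim t^{-2}(\log t)^2
\quad\text{for almost all }t.\label{E:err}
\end{gather}
Moreover, \eqref{E:Im} holds with $\uap$ in place of $u$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}, assuming
Proposition~\ref{P:approx}]
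We have $|\lambda|\norm{\uap(t)}_{L^\infty}\le1/(10t)$, so \eqref{E:hyp}
holds for large $T_0$. Let $u$ be the solution given by
Proposition~\ref{P:FVP} with $\delta=3/4$. By uniqueness, it agrees for large
$t$ with the solution obtained from any other $\delta\in(1/2,1)$. Since
$\norm{\tu-\uap}_{L^2}\lesssim t^{-1}$, this proves \eqref{E:rate} for all
$\delta_0<1$, and the uniqueness assertion follows from that of
Proposition~\ref{P:FVP}. Finally, \eqref{E:rate} transfers \eqref{E:Im} from
$\uap$ to $u$.
\end{proof}

\subsection{The linear operator in hyperbolic coordinates}

We have $\theta=t/\Jbr{\mu}$ and $x=t\mu/\Jbr{\mu}$. For fixed $t$ it follows
that $dx=t^2\Jbr{\mu}^{-4}d\mu$, and so
\begin{equation}\label{E:jac}
\norm{f(\mu)}_{L^2(|x|<t)}=t\,\norm{\Jbr{z}^{-2}f}_{L^2(\R^2)} .
\end{equation}

\begin{lemma}\label{L:box}
Let $f(\vt,\ell,z)$ be smooth and $v=t^{-m}f(\theta,\log t,\mu)$. Then, for
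$|x|<t$,
\[
(\square+1)v=t^{-m}(\partial_\vt^2+1)f
+2t^{-m-1}\Jbr{z}(\partial_\ell-m+1)\partial_\vt f+t^{-m-2}P_mf,
\]
where the right side is evaluated at $(\theta,\log t,\mu)$, and $P_m$ is a
second order differential operator in $(\ell,z)$ with coefficients
$O(\Jbr{z}^4)$.
\end{lemma}

\begin{proof}
The first derivatives of $\theta$ and $\mu$ are
\begin{equation}\label{E:grad}
\partial_t\theta=\Jbr{\mu},\quad\nabla\theta=-\mu,\quad
\partial_t\mu=-\frac{\Jbr{\mu}\mu}{\theta},\quad
\partial_{x_k}\mu_j=\frac{\delta_{jk}+\mu_j\mu_k}{\theta}.
\end{equation}
With $Q(g,h)=\partial_tg\,\partial_th-\nabla g\cdot\nabla h$, they give
\begin{gather*}
Q(\theta,\theta)=1,\qquad Q(\theta,\mu_j)=0,\qquad
Q(\mu_j,\mu_k)=-\theta^{-2}(\delta_{jk}+\mu_j\mu_k),\\
\square\theta=2\theta^{-1},\qquad\square\mu=-2\theta^{-2}\mu .
\end{gather*}
Since $\theta^{-1}=\Jbr{\mu}/t$, the chain rule yields the formula with
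\[
P_m=D(D-1)-\Jbr{z}^2\Big(2(D+1)\,z\cdot\nabla_z
+\sum_{j,k}(\delta_{jk}+z_jz_k)\partial_{z_j}\partial_{z_k}\Big),
\]
where $D=\partial_\ell-m$.
\end{proof}

\subsection{Cancellation of the nonlinearity}

In this subsection we assume that $X=(A_1,B_1)\in C_c^\infty$, and we replace
$\Phi$ and $N$ in \eqref{E:S} and \eqref{E:UV} by $\Phi_\eps$ and $N_\eps$,
with $0<\eps\le1$. Then $\tu$ is smooth and vanishes near the cone $|x|=t$.

\begin{lemma}\label{L:smooth}
In this setting, for $t\ge3$,
\begin{gather*}
\big\|(\square+1)\tu-t^{-2}\cone N_\eps(U(\theta,\log t,\mu))\big\|_{L^2}
\lesssim t^{-2}(\log t)^2,\\
\norm{\tu(t)}_{H^1}\lesssim(\log t)^2 .
\end{gather*}
The constants depend only on $\lambda$ and on an upper bound for
$\norm{X}_{H^{2,2}}$.
\end{lemma}

\begin{proof}
Put $M=|X|+|\nabla X|+|\nabla X|^2+|\nabla^2X|$. The embeddings
$H^2\subset L^\infty$ and $H^1\subset L^4$, applied to $X$ and
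$\Jbr{z}\nabla X$, give $|X|\lesssim1$ and
$\norm{\Jbr{z}^2M}_{L^2}\lesssim1$. By \eqref{E:jac},
\begin{equation}\label{E:M}
\norm{\Jbr{\mu}^4M(\mu)}_{L^2(|x|<t)}\lesssim t .
\end{equation}
By \eqref{E:Phi} and the chain rule,
\[
|S_A|\lesssim1,\qquad|\nabla S_A|\lesssim1+|\nabla X|,\qquad
|A_1||\nabla^2S_A|\lesssim M,
\]
and the same holds for $S_B$ and $B_1$. Let $\partial$ denote the gradient in
$(\vt,\ell,z)$. In $\partial^2U$, the Hessian of $S_A$ occurs only with the
factor $A_1$, and that of $S_B$ only with $B_1$. Hence
\[
|U|\lesssim|X|,\qquad|\partial U|\lesssim\ell(|X|+|\nabla X|),\qquad
|\partial^2U|\lesssim\ell^2M .
\]
Since $U$ is bounded, \eqref{E:hom} gives
\[
|N_\eps(U)|\lesssim|U|,\qquad|\partial[N_\eps(U)]|\lesssim|\partial U|,\qquad
|\partial^2[N_\eps(U)]|\lesssim|\partial^2U|+|\partial U|^2 .
\]
Differentiating under the integral sign in \eqref{E:UV}, we conclude that
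\begin{equation}\label{E:der}
|\partial^jU|+|\partial^jV|\lesssim\ell^2M(z)\qquad(j=0,1,2).
\end{equation}

Next, $(\partial_\vt^2+1)U=0$. Put $a=A_1e^{i\ell S_A}$ and
$b=B_1e^{i\ell S_B}$. Since $|a|=|A_1|$ and $|b|=|B_1|$, the choice
\eqref{E:S} says that
\[
2\Jbr{z}\partial_\ell\partial_\vt U
=\lambda\Phi_\eps(a,b)\,ae^{i\vt}+\lambda\Phi_\eps(b,a)\,be^{-i\vt}.
\]
Lemma~\ref{L:nonres} therefore gives the exact cancellation
\[
2\Jbr{z}\partial_\ell\partial_\vt U+(\partial_\vt^2+1)V=N_\eps(U).
\]
Apply Lemma~\ref{L:box} to $U$ with $m=1$ and to $V$ with $m=2$. For $|x|<t$
we get
\[
(\square+1)\tu-t^{-2}N_\eps(U)
=t^{-3}\big(P_1U+2\Jbr{z}(\partial_\ell-1)\partial_\vt V\big)+t^{-4}P_2V .
\]
By \eqref{E:der}, the right side is
$O(t^{-3}(\log t)^2\Jbr{\mu}^4M(\mu))$. By \eqref{E:grad} and \eqref{E:der},
we also have $|\tu|+|\nabla\tu|\lesssim t^{-1}(\log t)^2\Jbr{\mu}^4M(\mu)$.
Both claims now follow from \eqref{E:M}.
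\end{proof}

\subsection{Proof of Proposition~\ref{P:approx}}

The function $V$ is bounded and $\vap$ vanishes for $|x|\ge t$. This gives
\eqref{E:vap}.

Choose $X_n\in C_c^\infty$ converging to $(A_1,B_1)$ in $H^{2,2}$, and hence
uniformly. Let $U_n$ and $\tu_n$ be the functions in Lemma~\ref{L:smooth} for
$X=X_n$ and $\eps=1/n$. As $\eps\to0$, we have $N_\eps\to N$ and
$\Phi_\eps\to\Phi$ uniformly on bounded sets. Therefore
\[
\tu_n\to\tu,\qquad
t^{-2}\cone N_{1/n}(U_n(\theta,\log t,\mu))\to N(\uap)
\]
uniformly on $[3,t_1]\times\R^2$ for each $t_1$. All these functions vanish
for $|x|\ge t$, so they also converge in $C([3,t_1];L^2)$. The bounds of
Lemma~\ref{L:smooth} are uniform in $n$ and pass to the distributional limit.
Thus $\tu$ is continuous in $L^2$ and locally bounded in $H^1$, hence
continuous in $H^{1/2}$, and
\[
\norm{((\square+1)\tu-N(\uap))(t)}_{L^2}\lesssim t^{-2}(\log t)^2
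\]
for almost all $t$. This proves \eqref{E:err}, because
$\norm{N(\tu)-N(\uap)}_{L^2}\lesssim t^{-1}\norm{\vap}_{L^2}\lesssim t^{-2}$.

It remains to bound $\Im\uap$ from below. Let
\[
c(t,z)=A_1e^{iS_A\log t}-\overline{B_1}e^{-iS_B\log t},
\]
so that $\Im\uap=t^{-1}\cone\Im(c(t,\mu)e^{i\theta})$ and
$|c|\ge\big||A_1|-|B_1|\big|$. Take
$\chi\in C_c^\infty(\R^2\setminus\{0\})$ with $0\le\chi\le\Jbr{z}^{-4}$. By
\eqref{E:jac},
\[
2\norm{\Im\uap(t)}_{L^2}^2\ge\int\chi|c|^2\,dz
-\Re\int\chi\,c^2e^{2it/\Jbr{z}}\,dz .
\]
Since $\Phi$ is Lipschitz, $\norm{c(t)}_{H^1}\lesssim\log t$. The function
$1/\Jbr{z}$ has no critical point on the support of $\chi$, so one
integration by parts shows that the last integral is $O(t^{-1}\log t)$.
Letting $t\to\infty$, and then letting $\chi$ increase to $\Jbr{z}^{-4}$, we
obtain \eqref{E:Im} for $\uap$. \qed

\appendix

\section{The phase in terms of elliptic integrals}\label{S:app}

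This appendix is needed only to identify \eqref{E:S} with the phases in
\cite{MSU}. There, $\Phi(a,b)$ is replaced by $|a|L_0(|b|/|a|)$, where
\[
L_0(\zeta)=\frac{1+\zeta}{3\pi}\Big((7+\zeta^2)E(k)-(1-\zeta)^2K(k)\Big),
\qquad k=\frac{2\sqrt\zeta}{1+\zeta},
\]
and $E(k)$, $K(k)$ are the integrals of $(1-k^2\sin^2s)^{1/2}$ and
$(1-k^2\sin^2s)^{-1/2}$ over $[0,\pi/2]$. By homogeneity it suffices to show
that $\Phi(1,\zeta)=L_0(\zeta)$, and by continuity we may take $\zeta\ne1$.
The computation is a shortened form of that in \cite[Appendix A.1]{MSU}.

Let $q(s)=|1+\zeta e^{is}|=(1+\zeta)(1-k^2\sin^2\frac s2)^{1/2}$, and let
$m_j$ be the mean of $q^j$ over a period. Then
\[
m_1=\tfrac2\pi(1+\zeta)E(k),\qquad m_{-1}=\tfrac2\pi(1+\zeta)^{-1}K(k).
\]
By \eqref{E:res} with $\lambda=1$ and $\eps=0$, $\Phi(1,\zeta)$ is the mean of
$q\,(1+\zeta\cos s)=\frac12q^3+\frac12(1-\zeta^2)q$. From
$q^2=1+\zeta^2+2\zeta\cos s$ we find
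\[
\tfrac43(q^3)''=-3q^3+4(1+\zeta^2)q-(1-\zeta^2)^2q^{-1}.
\]
Taking means gives $3m_3=4(1+\zeta^2)m_1-(1-\zeta^2)^2m_{-1}$. Hence
\[
\Phi(1,\zeta)=\tfrac16(7+\zeta^2)m_1-\tfrac16(1-\zeta^2)^2m_{-1}=L_0(\zeta).
\]

\end{document}
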